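# Classification of finite-dimensional filters for signals with jumps and path-dependent local characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the filter of a signal observed in white noise depends on finitely many statistics. The signal may jump, may have a diffusive part, and need not be Markovian. For stationary signals with a mixing ground state, the forward and backward filters are both finite dimensional if and only if they are computed by a linear equation of Kalman–Bucy type and a bilinear equation of Wonham type, run in parallel. The minimal estimation algebra is then the direct sum of an oscillator algebra and a semisimple algebra. For time-symmetric signals in this class, this describes all finite-dimensional filters. If the observation drift takes finitely many values, neither stationarity nor the backward filter is needed: the filter is finite dimensional exactly when it stays in a linear space of bounded dimension.

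**AMS 2020:** 60G35, 93E11, 93B15, 60J76.

## 1. Introduction

A signal $X$ is observed through

$$dY_t=\xi_t\,dt+dW_t,\qquad \xi_t=b(t,X_{t\wedge\cdot}),\qquad Y_0=0. \tag{1.1}$$

Two classical mechanisms reduce the filtering equation of this system to finitely many dimensions. One is Gaussian structure, as in the filters of Kalman–Bucy [14] and Beneš [3]. The other is a finite state space, as in the filter of Wonham [23]. We prove a converse, with two features:

- The signal enters only through the law of $\xi$. It may have memory, predictable jumps and an arbitrary state space.
- No form is prescribed for the filter. The linear and bilinear equations that compute it are part of the conclusion.

### 1.1. Motivation and literature review

Bandini, Calvia and Colaneri [2] derived a filtering equation for pure-jump signals with predictable jumps and path-dependent local characteristics. See [20] for later work on predictable jump times. The equation of [2] is posed on probability measures over a space of histories, and one would like to know when it can be solved exactly.

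For Markov signals the question is old. Brockett and Clark [6] and Mitter [15] introduced the *estimation algebra*, the Lie algebra generated by the operators in the Zakai equation. When it is finite dimensional, it leads to a finite-dimensional filter for every initial law. Brockett [5] asked for a classification of these algebras.

The classifications known to us concern elliptic diffusions. They cover dimension one [17], gradient drifts [22], algebras of maximal rank [25], and state dimension two [24]; see also [8]. Non-existence theorems were obtained in [11, 7, 18]. These works rely on brackets of differential operators, which are not available for a general signal with jumps or memory.

Processes whose conditional laws span a finite-dimensional *linear* space were studied by Gilbert [10], Heller [12], and Asmussen and Bladt [1]. There linearity is a hypothesis. Here it is deduced.

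We borrow several ideas. The ground state transformation goes back to [3, 15], minimal realizations and Lie rank to Fliess [9], the use of absolute continuity to exclude finite-dimensional filters to [18], and the accessibility argument to [21]. The integrality argument in Section 5 is modelled on Borel–Weil theory.

### 1.2. Main results and structure of the paper

The main result is Theorem 6.1. It concerns stationary signals whose law, penalized by $\exp(-\frac12\int|\xi|^2)$, has a mixing limit. It shows that the following properties are equivalent:

- the forward and backward filters are finite dimensional;
- the minimal estimation algebra is finite dimensional;
- the filter, for every initial condition, is a function of the solution of the linear and bilinear system (6.1).

Theorem 5.1 identifies the algebra. For a bounded or pure-jump $\xi$, only the Wonham part survives (Corollary 6.2). For a reversible Markov signal, the filter is finite dimensional exactly when the penalized process is a finite sum of independent Ornstein–Uhlenbeck processes plus an independent finite-valued process of finite rank (Corollary 6.3).

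A separate result, Theorem 3.3, treats every bounded finite-valued $\xi$, with no ergodic assumption and with a sharp dimension bound.

Section 2 contains the assumptions. Section 3 defines the dimension of the filter and treats finite-valued drifts. Sections 4 and 5 construct and classify the estimation algebra. Section 6 proves the main theorem, and Section 7 gives three examples. Two proofs are deferred to the Appendix.

### 1.3. Notation

A *control* is a square integrable $\mathbb C^p$-valued function of time with bounded support. We write $\langle u,\xi\rangle=\int u(s)^\top\xi_s\,ds$, and $\partial_v$ for the derivative in the direction $v$. A function of $u$ is *entire* if it is entire on each finite-dimensional subspace.

Spaces of linear functionals carry the topology of pointwise convergence. Their finite-dimensional subspaces are closed. An upper bound on the dimension of a span passes to limits, because it is expressed by the vanishing of minors.

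## 2. The model

### 2.1. Preliminaries

We use three classical facts.

**(P1)** If a quotient of two entire functions of order at most $\rho$ is entire and has no zeros, it is the exponential of a polynomial of degree at most $\rho$. A nonzero entire function of exponential type cannot be $O(e^{-cy^2})$, $c>0$, along a line. See [4].

**(P2)** A simply connected complex Lie group is the semidirect product of its radical and a simply connected semisimple algebraic group $S$. The radical acts by scalars in every irreducible finite-dimensional representation. The regular functions on $S$ are the matrix coefficients of its finite-dimensional representations. They form a unique factorization domain whose units are constants [19].

**(P3)** In a simply connected complex manifold, the first homology of the complement of a hypersurface is generated by one small loop around each irreducible component. This follows by filling a loop with a disc transversal to the hypersurface.

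### 2.2. The partially observed system

In (1.1), $W$ is a $p$-dimensional Brownian motion independent of $X$, and $\xi$ is càdlàg. Let $(\mathcal Y_t)$ be the filtration of $Y$. For an interval $I$ put

$$\mathcal F_I=\sigma(\xi_s:s\in I),\qquad \mathcal E_I=\tfrac12\int_I|\xi_s|^2ds,\qquad \mathcal E_T=\mathcal E_{[-T,T]}.$$

The following assumption is in force in Sections 4–6.

**Assumption 2.1.** The process $(\xi_t)_{t\in\mathbb R}$ is stationary under $\mathbb P$. There is a stationary mixing law $\mathbb Q$ on càdlàg paths with the following properties. Under $\mathbb Q$, $\xi_0$ has moments of all orders and $e^{\mathcal E_I}$ is integrable for bounded $I$. For bounded $I$ and bounded $\mathcal F_I$-measurable $f$, as $T\to\infty$,

$$\frac{\mathbb E[f e^{\mathcal E_I-\mathcal E_T}]}{\mathbb E[e^{-\mathcal E_T}]}\to\mathbb E^{\mathbb Q}[fe^{\mathcal E_I}], \tag{2.1}$$

$$\frac{\mathbb E^{\mathbb Q}[f e^{\mathcal E_T}]}{\mathbb E^{\mathbb Q}[e^{\mathcal E_T}]}\to\mathbb E[f]. \tag{2.2}$$

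We call $\mathbb Q$ the *ground state law*. It has the same null sets as $\mathbb P$ on $\mathcal F_I$ for bounded $I$. Its Laplace functional $Z(u)=\mathbb E^{\mathbb Q}e^{\langle u,\xi\rangle}$ is entire, and for $u$ supported in $I$,

$$|Z(u)|\le \mathbb E^{\mathbb Q}[e^{\mathcal E_I}]\,e^{\|u\|^2/2}. \tag{2.3}$$

**Remark 2.2.** Let $\xi_t=h(\mathbf X_t)$, where $\mathbf X$ is a stationary Markov process with marginal $\mu$, for instance a Markovian version of $X$. Let $P_t$ be its semigroup and $P^h_t$ the semigroup killed at rate $|h|^2/2$. Suppose that, in $L^2(\mu)$,

$$P_tf\to\mu(f),\qquad e^{\lambda t}P_t^hf\to\mu(\varphi^*f)\varphi,\qquad e^{\lambda t}(P_t^h)^*f\to\mu(\varphi f)\varphi^*,$$

with $\varphi,\varphi^*>0$ and $\mu(\varphi\varphi^*)=1$. This holds if the semigroups are irreducible and eventually compact [16]. Suppose also that $h$ has all moments under $\varphi\varphi^*\mu$.

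Then Assumption 2.1 holds. On $[s,t]$, the law $\mathbb Q$ is given by the density $e^{\lambda(t-s)}\varphi^*(\mathbf X_s)e^{-\mathcal E_{[s,t]}}\varphi(\mathbf X_t)$. Mixing and (2.1)–(2.2) follow by conditioning at the endpoints of the intervals involved.

### 2.3. Comments

Our signals are more general than those of [2], while our observations are more special: they have no jumps and no feedback.

Two questions are not settled here. For a signal that is not time-symmetric and for which $\xi$ takes infinitely many values, we do not know whether the hypothesis on the backward filter is redundant. We also do not list which matrices in (5.1) arise from probability laws.

## 3. The filter

Let $\mathcal B_t$ be the space of bounded $\mathcal F_{[t,\infty)}$-measurable variables. The *filter* is

$$\pi_t(f)=\mathbb E[f\mid\mathcal Y_t],\qquad f\in\mathcal B_t.$$

It is a linear image of the conditional law of $X_{t\wedge\cdot}$, and it retains the part of that law which affects future observations.

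**Definition 3.1.** The filter is *finite dimensional* if there is $d$ such that, for every $t$, there is a $\mathcal Y_t$-measurable variable $z_t$ in a $d$-dimensional manifold with the following property. For every $f$ in some class of real elements of $\mathcal B_t$ that separates finite signed measures, $\pi_t(f)$ is a $C^1$ function of $z_t$, defined on an open set containing $z_t$ almost surely.

For stationary $\xi$, the *backward filter* is the filter of its time reversal.

For a control $u$ on $[0,t]$ set

$$\Lambda_t(u)=e^{\langle u,\xi\rangle-\mathcal E_{[0,t]}},\qquad \sigma_t(u)(f)=\mathbb E[f\Lambda_t(u)].$$

Since $|\Lambda_t(u)|\le e^{\|u\|^2/2}$, the map $u\mapsto\sigma_t(u)(f)$ is entire. The law of $Y$ on $[0,t]$ is equivalent to Wiener measure, and the Kallianpur–Striebel formula reads

$$\pi_t(f)=\sigma_t(\dot Y)(f)/\sigma_t(\dot Y)(1).$$

Here $\langle\dot Y,\xi\rangle=\int_0^t\xi^\top dY$, and only $\xi$ is integrated out. Define

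$$\mathcal T_t(u)=\operatorname{span}\{\sigma_t(u),\ \partial_v\sigma_t(u):v\text{ a control}\},\qquad d_t=\sup_u\dim\mathcal T_t(u)-1.$$

Minors are entire, so the supremum may be taken over real controls.

**Lemma 3.2.** *If Definition 3.1 holds with dimension $d$, then $d_t\le d$ for all $t$.*

*Proof.* See Appendix A. ∎

### 3.1. Drifts with finitely many values

Let $r_t$ be the dimension of the linear space $\{\mathbb E[f\mid\mathcal F_{[0,t)}]:f\in\mathcal B_t\}$. We say that $\xi$ has *finite rank* if $\sup_tr_t<\infty$. A function of a Markov chain with $r$ states has rank at most $r$.

**Theorem 3.3.** *Suppose that $\xi$ is bounded and that each $\xi_s$ takes at most $N$ values. Then*

$$d_t+1\le r_t\le N^{d_t}. \tag{3.1}$$

*In particular, the filter is finite dimensional if and only if $\xi$ has finite rank.*

*If $\xi$ is also stationary and has finite rank, the unnormalized filter solves a finite-dimensional equation*

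$$d\rho_t=Q\rho_t\,dt+\sum_jD_j\rho_t\,dY^j_t \tag{3.2}$$

*with diagonal matrices $D_j$. In this case the jump times of $\xi$ are totally inaccessible in its natural filtration.*

*Proof.* **Step 1. (The inequalities.)** The elements of $\mathcal T_t(u)$ depend on $f$ only through $\mathbb E[f\mid\mathcal F_{[0,t)}]$. This gives the first inequality. The same holds for $\pi_t$, so the filter is a linear function of $r_t$ statistics when $r_t<\infty$.

Suppose that $d=d_t<\infty$, and choose a real $u_0$ with $\dim\mathcal T_t(u_0)=d+1$. By boundedness and right continuity, the bound on the dimension persists for controls and directions with finitely many Dirac masses in $[0,t)$. Moreover, $\mathcal T_t(u_0)$ has a basis consisting of $\sigma_t(u_0)$ and functionals

$$f\mapsto\mathbb E[f\,\xi^{j_i}_{s_i}\Lambda_t(u_0)],\qquad i=1,\dots,d.$$

Fix a control $v$. For $x\in\mathbb C^{d+1}$ and $z\in\mathbb C$ define

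$$F_f(x,z)=\mathbb E\Big[f\,\Lambda_t(u_0+zv)\exp\Big(x_0+\sum_ix_i\xi^{j_i}_{s_i}\Big)\Big].$$

Choose $f_0,\dots,f_d$ such that $x\mapsto(F_{f_i}(x,0))_i$ is invertible near $0$. For every $f$, the map $(F_{f_0},\dots,F_{f_d},F_f)$ has rank at most $d+1$. By the constant rank theorem, $F_f=\phi(F_{f_0},\dots,F_{f_d})$ near the origin for some function $\phi$.

Now suppose that

$$\mathbb E[f\Lambda_t(u_0)\mid\xi_{s_1},\dots,\xi_{s_d}]=0.$$

This imposes at most $N^d$ linear conditions on $f$. It gives $F_f(\cdot,0)=0$, hence $\phi=0$, and hence $F_f=0$ everywhere by analyticity. As $v$ is arbitrary, $\mathbb E[f\Lambda_t(u)]=0$ for all $u$. Uniqueness of Fourier transforms gives $\mathbb E[f\mid\mathcal F_{[0,t)}]=0$. Thus $r_t\le N^d$, and Lemma 3.2 completes the proof of the equivalence.

**Step 2. (The stationary case.)** Consider the functionals $f\mapsto\mathbb E[fg]$ on $\mathcal B_0$, where $g$ is bounded and $\mathcal F_{(-\infty,0]}$-measurable. They form a space of dimension $\sup_t r_t$.

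Shifting $g$ into the past defines a continuous semigroup $e^{tQ}$ on this space. Multiplication by $\mathbf 1_{\xi_0=a}$ defines complementary projections $\Pi_a$. Put $D_j=\sum_aa_j\Pi_a$. The Wiener chaos coefficients of the unnormalized filter are

$$e^{(t-s_k)Q}D_{j_k}\cdots e^{(s_2-s_1)Q}D_{j_1}e^{s_1Q}\rho_0,$$

which proves (3.2).

Since $(1-\Pi_a)e^{tQ}\Pi_a=O(t)$ and all norms on this space are equivalent,

$$\mathbb P(E\cap\{\xi_t\ne\xi_0\})\le Ct\,\mathbb P(E),\qquad E\in\mathcal F_{(-\infty,0]}.$$

Sum over fine partitions and use Fatou's lemma. The conditional expected number of jumps in $(s,t]$, given the past up to $s$, is at most $C(t-s)$. The compensator of the number of jumps is therefore continuous. ∎

## 4. The estimation algebra

We construct the operators of the Zakai equation directly from $\mathbb Q$. Pair complex polynomials $g$ in $(\xi_s)_{s\ge0}$ with complex polynomials $f$ in $(\xi_s)_{s\le0}$ by

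$$\langle g,f\rangle=\mathbb E^{\mathbb Q}[gf].$$

Let $V'$ and $V$ be the quotients of these two spaces by the null spaces of the pairing. Denote the classes of the constant $1$ by $\mathsf 1'\in V'$ and $\mathsf 1\in V$.

On $V$, let $H_j$ be multiplication by $\xi_0^j$, and let $T_t$ replace each $\xi_s$ by $\xi_{s-t}$. Their transposes on $V'$ are multiplication by $\xi^j_0$ and the shift into the future. The semigroup $T_t$ is weakly continuous, since $s\mapsto\xi_s$ is continuous in every $L^k(\mathbb Q)$, $k<\infty$.

Suppose that $t\mapsto T_tf$ has a weak derivative $Lf\in V$ at $0$ for every $f\in V$. The *minimal estimation algebra* is then the complex Lie algebra

$$\mathfrak g=\operatorname{Lie}(1,L,H_1,\dots,H_p).$$

In the Markov case, suppose that $\varphi^*$ lies in a domain on which the Zakai operators and their evolution act. Then $V$ is a subquotient of that domain, and $\mathfrak g$ is a quotient of the classical estimation algebra with the constants adjoined.

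We write $U_k$ for the span of products of at most $k$ elements of $\mathfrak g$, and $U_k'$ for the transposed operators.

**Proposition 4.1.** *If the forward and backward filters are finite dimensional, then $L$ exists and $\dim\mathfrak g<\infty$.*

*Proof.* For $u\in C_c^\infty((-\infty,0);\mathbb C^p)$, define a functional on $V'$ by

$$\Phi(u)(g)=\mathbb E^{\mathbb Q}[ge^{\langle u,\xi\rangle}].$$

Expanding the exponential shows that it is well defined. Let $\mathcal T(u)$ be the span of $\Phi(u)$ and its first derivatives.

For bounded $g$ depending on a bounded interval of the future, (2.1) gives

$$\mathbb E^{\mathbb Q}[ge^{\langle u,\xi\rangle}]=\lim_{T\to\infty}\frac{\mathbb E\big[ge^{-\mathcal E_{[0,T]}}\,e^{\langle u,\xi\rangle-\mathcal E_{[-T,0]}}\big]}{\mathbb E[e^{-\mathcal E_T}]},$$

and the same holds for first derivatives. By stationarity, Lemma 3.2 and truncation of polynomials, $n=\sup_u\dim\mathcal T(u)$ is finite.

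Choose $u_0,v_1,\dots,v_{n-1}$ such that

$$\Phi(u),\ \partial_{v_1}\Phi(u),\ \dots,\ \partial_{v_{n-1}}\Phi(u) \tag{4.1}$$

are independent at $u=u_0$. Call $u$ *regular* if they are independent at $u$. They then form a basis of $\mathcal T(u)$. By analyticity, $\varepsilon u_0$ is regular for all small $\varepsilon\ne0$.

**Step 1. (Existence of $L$.)** Near a regular control, Cramer's rule expresses each $\partial_v\Phi$ in the basis (4.1) with holomorphic coefficients. Differentiate these relations. At a regular control, every derivative of order at most $k$ is then a combination of derivatives of order at most $k$ in the directions $v_i$.

These derivatives therefore span a space of dimension at most $\binom{n-1+k}{k}$, and the bound passes to $u=0$. Letting the directions approximate Dirac masses shows that the polynomials of degree at most $k$ have a finite-dimensional image in $V$. This image is $T_t$-invariant, so $T_t=e^{tL}$ on it.

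The backward filter gives the same conclusion on $V'$. By transposition, $\mathfrak g$ acts continuously on the algebraic dual of $V'$.

**Step 2. (The space $\mathfrak g\mathsf 1$.)** We have $L\Phi(u)=\partial_{\dot u}\Phi(u)$. Also, $H_j\Phi(u)$ is a limit of derivatives in directions concentrating at $0$. Both therefore belong to $\mathcal T(u)$.

For regular $u$ put $\Gamma(x)=e^{x_0}\Phi(u+\sum_ix_iv_i)$. For each $B\in\{1,L,H_j\}$ there is a holomorphic vector field $X_B$ near $x=0$ with $B\Gamma=X_B\Gamma$. This property is preserved by brackets, since

$$[B,\tilde B]\Gamma=[X_{\tilde B},X_B]\Gamma.$$

Hence $\dim\mathfrak g\Phi(u)\le n$. Taking $u=\varepsilon u_0\to0$ gives $\dim\mathfrak g\mathsf 1\le n$.

Modulo $U_{k-1}\mathsf 1$, the vector $B_1\cdots B_k\mathsf 1$ is symmetric in the $B_i$, and it vanishes if some $B_i$ annihilates $\mathsf 1$. Thus every $U_k\mathsf 1$ is finite dimensional. Their union is invariant under $T_t$ and $H_j$, so it equals $V$. The same statements hold for $U_k'\mathsf 1'$ and $V'$.

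**Step 3. (Finite dimension.)** Choose $l$ such that $U'_l\mathsf 1'$ separates the points of $U_1\mathsf 1$. Then choose $k$ such that $U_k\mathsf 1$ separates the points of $U'_{l+1}\mathsf 1'$.

Suppose that $B\in\mathfrak g$ vanishes on $U_k\mathsf 1$. Its transpose maps $U_l'\mathsf 1'$ to elements of $U'_{l+1}\mathsf 1'$ that annihilate $U_k\mathsf 1$, hence to zero. So the range of $B$ meets $U_1\mathsf 1$ only at $0$.

If $B$ vanishes on $U_i\mathsf 1$, then

$$BB_1\cdots B_{i+1}\mathsf 1=[\cdots[[B,B_1],B_2],\dots,B_{i+1}]\mathsf 1\in U_1\mathsf 1,$$

so $B$ also vanishes on $U_{i+1}\mathsf 1$. By induction, $B=0$. Therefore $\mathfrak g$ embeds in $\operatorname{Hom}(U_k\mathsf 1,U_{k+1}\mathsf 1)$. ∎

## 5. Representation theorem under the ground state law

Let $A,\alpha,\beta$ be complex matrices of sizes $m\times m$, $p\times m$ and $m\times p$, where $m=0$ is allowed. Put

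$$C(t)=\alpha e^{tA}\beta,\qquad q(u)=\iint_{s<t}u(t)^\top C(t-s)u(s)\,ds\,dt.$$

On $\mathbb C[x_1,\dots,x_m]$ define

$$L^0=\sum_{i,k}A_{ik}x_i\partial_k,\qquad H_j^0=\sum_i(\beta_{ij}x_i+\alpha_{ji}\partial_i).$$

The associated *oscillator algebra* is $\mathfrak o=\operatorname{span}\{1,L^0,x_i,\partial_i\}$.

Next, let $K_0,\dots,K_p$ be complex $r\times r$ matrices. Let $c$ be a column and $\ell$ a row with $K_0c=0$, $\ell K_0=0$ and $\ell c=1$. Let $M(u)$ be the propagator of

$$\dot M=\Big(K_0+\sum_ju_jK_j\Big)M$$

over an interval containing the support of $u$. The number $\ell M(u)c$ does not depend on the interval.

**Theorem 5.1.** *If $L$ exists and $\dim\mathfrak g<\infty$, there are data as above such that*

$$Z(u)=e^{q(u)}\,\ell M(u)c\qquad\text{for every control }u. \tag{5.1}$$

*They can be chosen so that $e^{tA}\to0$ and $e^{tK_0}\to c\ell$ as $t\to\infty$, and*

$$V\cong\mathbb C[x_1,\dots,x_m]\otimes\mathbb C^r,\quad L=L^0+K_0,\quad H_j=H_j^0+K_j,\quad\mathfrak g=\mathfrak o\oplus\mathfrak s. \tag{5.2}$$

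*Here $\mathfrak s$ is a semisimple Lie algebra of $r\times r$ matrices, possibly zero, and $K_0,\dots,K_p\in\mathfrak s+\mathbb C1$.*

The proof studies the complex zeros of $Z$. Steps 1 and 2 show that they lie over an algebraic hypersurface in a semisimple group. Step 3 constructs a matrix coefficient with exactly the same zeros. Step 4 shows that the quotient is Gaussian, and Step 5 identifies the operators.

*Proof.* **Step 1. (A local formula for $Z$.)** Each $U_k\mathsf 1$ is finite dimensional and $L$-invariant. Differentiating $T_se^{(t-s)L}$ shows that $T_t=e^{tL}$ on it. These spaces therefore exhaust $V$.

Mixing gives $T_tf\to\langle\mathsf 1',f\rangle\mathsf 1$. Thus $0$ is an algebraically simple eigenvalue of $L$, and all other eigenvalues have negative real part.

Split $\mathfrak g=\mathfrak a\oplus\mathfrak p$ using the generalized eigenspaces of $\operatorname{ad}L$. The subalgebra $\mathfrak a$ corresponds to negative real parts, and the subalgebra $\mathfrak p$ to nonnegative real parts. Comparing eigenvalues gives a character $\chi$ of $\mathfrak p$ such that

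$$\langle\mathsf 1',Bf\rangle=0\quad(B\in\mathfrak a,\ f\in V),\qquad B\mathsf 1=\chi(B)\mathsf 1\quad(B\in\mathfrak p). \tag{5.3}$$

Let $G$ be the simply connected complex group of $\mathfrak g$, with identity $e$. Define a holomorphic germ at $e$ by

$$\zeta(e^{B}e^{\tilde B})=e^{\chi(\tilde B)},\qquad B\in\mathfrak a,\ \tilde B\in\mathfrak p.$$

By (5.3) and the Poincaré–Birkhoff–Witt theorem, for all $B_1,\dots,B_k\in\mathfrak g$,

$$\partial_{t_1}\cdots\partial_{t_k}\zeta(e^{t_1B_1}\cdots e^{t_kB_k})\big|_{t=0}=\langle\mathsf 1',B_1\cdots B_k\mathsf 1\rangle.$$

Put $H_j(s)=e^{-s\operatorname{ad}L}H_j$. Let $\gamma(u)$ be the final value of the solution in $G$ of

$$\dot g=\Big(\sum_ju_j(s)H_j(s)\Big)g,$$

started from $e$ before the support of $u$. For $s_1<\dots<s_k$,

$$\mathbb E^{\mathbb Q}[\xi^{j_k}_{s_k}\cdots\xi^{j_1}_{s_1}]=\langle\mathsf 1',H_{j_k}(s_k)\cdots H_{j_1}(s_1)\mathsf 1\rangle.$$

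Hence $Z$ and $\zeta\circ\gamma$ have the same Taylor series at $u=0$.

**Step 2. (Continuation of the logarithmic derivative.)** Define

$$\mathcal O=\{g\in G:\ \mathfrak g=\operatorname{Ad}(g^{-1})\mathfrak a\oplus\mathfrak p\}.$$

For $g\in\mathcal O$, let $\operatorname{pr}_g$ be the projection onto $\mathfrak p$ in this decomposition. The holomorphic one-form

$$\omega_g(gB)=\chi(\operatorname{pr}_gB)$$

equals $d\log\zeta$ near $e$. The complement of $\mathcal O$ is the zero set of

$$\delta(g)=\det\big(\operatorname{pr}_{\mathfrak a}\operatorname{Ad}(g^{-1})|_{\mathfrak a}\big),$$

where $\operatorname{pr}_{\mathfrak a}$ is the projection along $\mathfrak p$. Complements of proper analytic subsets are connected. By analytic continuation, $\omega$ is closed, and in every finite-dimensional space of controls

$$dZ=Z\,\gamma^*\omega\qquad\text{on }\gamma^{-1}(\mathcal O). \tag{5.4}$$

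Take a composition series of the adjoint representation. Its terms are invariant under $\operatorname{pr}_{\mathfrak a}$, which is a polynomial in $\operatorname{ad}L$. So $\delta$ is the product of the analogous determinants on the irreducible quotients, where the radical acts by scalars. It follows that $\{\delta=0\}$ is the inverse image of an algebraic hypersurface, possibly empty, in the semisimple quotient $S$ of $G$.

By (P2), the components of this hypersurface have irreducible equations $\Delta_1,\dots,\Delta_k$, which we normalize by $\Delta_i(e)=1$. By (P3), a suitable combination of the forms $d\log\Delta_i$ has the same periods as $\omega$. Therefore

$$\omega=\sum_i\lambda_i\,d\log\Delta_i+dR, \tag{5.5}$$

where $\lambda_i\in\mathbb C$, $R$ is holomorphic on $\mathcal O$, and $R(e)=0$.

**Step 3. (The exponents $\lambda_i$ are nonnegative integers.)** Bars denote images in $S$ or in its Lie algebra. We first show that every open interval $I$ supports a control at which $\bar\gamma$ is a submersion, using directions supported in $I$.

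Among controls and directions with compact support in $I$, choose ones that realize the maximal rank of $d\bar\gamma$. They parametrize a piece of submanifold $\Sigma\subset S$. Add a small control supported later in $I$. By maximality, the right-invariant fields $\bar H_j(s)$ are tangent to $\Sigma$ for $s$ in a subinterval, and by analyticity for all $s$.

The elements $\bar H_j(s)$ generate an ideal of codimension at most one in $\operatorname{Lie}(S)$. By semisimplicity, this ideal is all of $\operatorname{Lie}(S)$. So $\Sigma$ is open, which proves the claim.

Fix such a control $u_0$ in $(-1,0)$, and put $g_0=\bar\gamma(u_0)$. For every $v$ supported in $(0,2)$, we have $\bar\gamma(u_0+v)=\bar\gamma(v)g_0$, and $\bar\gamma$ is still a submersion at $u_0+v$. We claim that

$$F(v)=\Delta_i(\bar\gamma(v)g_0)$$

has a zero.

Since $\Delta_i$ is a matrix coefficient, Gronwall's lemma shows that $F$ is of exponential type. If it had no zero, $\log F$ would be affine. Take $v=v_1+v_2$ with supports in $(0,1)$ and $(1,2)$. We would obtain

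$$\Delta_i(g_2g_1g_0)\,\Delta_i(g_0)=\Delta_i(g_2g_0)\,\Delta_i(g_1g_0)$$

for $(g_1,g_2)$ in an open subset of $S\times S$, and hence everywhere. Then $g\mapsto\Delta_i(gg_0)/\Delta_i(g_0)$ would be a character. This is impossible, because $\Delta_i$ has zeros.

Submersions are open. We can therefore perturb the zero just found to a control $u_1$ at which $\Delta_i\circ\bar\gamma$ vanishes with nonzero differential, while no other $\Delta_j\circ\bar\gamma$ vanishes. Integrate (5.4)–(5.5) around a small circle in a transversal complex line through $u_1$. This shows that $\lambda_i$ is the order of vanishing of the entire function $Z$ on that line.

**Step 4. (The remaining factor is Gaussian.)** By Step 3, $\Delta=\prod_i\Delta_i^{\lambda_i}$ is a regular function on $S$. Equations (5.4)–(5.5) give

$$Z=(\Delta\circ\bar\gamma)\,e^{R\circ\gamma}\qquad\text{on }\gamma^{-1}(\mathcal O).$$

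Fix $u$. The meromorphic function $z\mapsto Z(zu)/\Delta(\bar\gamma(zu))$ has a single-valued logarithm outside a discrete set. It therefore has neither zeros nor poles. By (2.3) and (P1), its logarithm is a polynomial of degree at most two. Consequently

$$Z(u)=e^{\tilde q(u)}\Delta(\bar\gamma(u)), \tag{5.6}$$

where $\tilde q$ is the second-order Taylor polynomial of $\log Z-\log(\Delta\circ\bar\gamma)$ at $0$.

**Step 5. (Normal form.)** The right translates of $\Delta$ span a finite-dimensional representation $\varrho$ of $S$. Let $c$ be the vector $\Delta$ and let $\ell$ be evaluation at $e$. Then $\Delta(g)=\ell\varrho(g)c$. The vector $c$ is cyclic, and $\ell$ is cyclic in the dual representation.

The set $\mathcal O$ is invariant under right multiplication by $\exp\mathfrak p$ and under left multiplication by $e^{tL}$. Connected groups preserve each component of its complement, so these translations multiply $\Delta$ by constants. Thus $c$ is a common eigenvector of $\varrho(\bar{\mathfrak p})$, and $\ell$ is a left eigenvector of $\varrho(\bar L)$.

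Since $L\in\mathfrak p$ and $\ell c=1$, the eigenvalues of $\varrho(\bar L)$ on $c$ and on $\ell$ coincide. Subtract this eigenvalue from $\varrho(\bar L)$ to define $K_0$. The representation is generated from $c$ by $\varrho(\bar{\mathfrak a})$, so $e^{tK_0}\to c\ell$.

Define $K_j$ by adding to $\varrho(\bar H_j)$ the scalar that makes $\ell K_jc=\mathbb E^{\mathbb Q}\xi_0^j$. This absorbs the linear part of $\tilde q$. Then (5.6) becomes (5.1), with kernel

$$C(t)_{jk}=\operatorname{Cov}^{\mathbb Q}(\xi_t^j,\xi_0^k)-\ell K_j(e^{tK_0}-c\ell)K_kc.$$

This is an exponential polynomial tending to zero. It has a controllable and observable realization $\alpha e^{tA}\beta$ with $A$ stable.

It remains to prove (5.2). Polynomials in $\operatorname{ad}L^0$ separate the multiplication and differentiation parts of $H_j^0$. By controllability and observability, $1,L^0,H_j^0$ therefore generate $\mathfrak o$.

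Put $\mathfrak s=\varrho(\operatorname{Lie}(S))$. The Lie algebra generated by $1$, $L^0+K_0$ and $H_j^0+K_j$ projects onto both summands of $\mathfrak o\oplus\mathfrak s$. Since $\mathfrak o$ is solvable, its derived series ends at $\mathfrak s$. It is therefore the whole direct sum.

It follows that $1\otimes c$ is cyclic in the tensor product, and that the images of $\operatorname{ev}_0\otimes\ell$ under the transposed operators separate points. By Wick's formula and (5.1), these two vectors reproduce all the moments of $\mathbb Q$. The tensor product is thus isomorphic to $V$. ∎

## 6. The finite-dimensional filtering equation

With the data of Section 5, consider the Stratonovich system

$$\begin{aligned}
d\theta_t&=A\theta_t\,dt+\beta\,dY_t,&\theta_0&=0,\\
d\tilde\theta_t&=e^{tA^\top}\alpha^\top dY_t,&\tilde\theta_0&=0,\\
dM_t&=K_0M_t\,dt+\textstyle\sum_jK_jM_t\circ dY^j_t,\quad&M_0&=\mathrm{Id}.
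\end{aligned} \tag{6.1}$$

Write $\Theta_t=(\theta_t,\tilde\theta_t)$. Let $\Theta_t(u)$ and $M_t(u)$ be the solutions with $dY$ replaced by $u\,dt$. Let $\mathcal R_t$ be the real vector space of values of $\Theta_t(u)$ for real $u$.

**Theorem 6.1.** *Under Assumption 2.1, the following are equivalent.*

1. *The forward and backward filters are finite dimensional.*
2. *The minimal estimation algebra exists and is finite dimensional.*
3. *The factorization (5.1) holds for some data.*
4. *There is a system (6.1) such that, for every $t>0$ and every bounded $f$ measurable with respect to $\mathcal F_{(-\infty,0)}\vee\mathcal F_{[t,\infty)}$,*

$$\mathbb E[f\mid\mathcal Y_t]=\frac{\operatorname{tr}\big(\Psi_f(t,\Theta_t)M_t\big)}{\operatorname{tr}\big(\Psi_1(t,\Theta_t)M_t\big)}\quad\text{a.s.} \tag{6.2}$$

*Here $\Psi_f(t,\cdot)$ is a deterministic matrix function, real analytic on an open subset of $\mathcal R_t$ of full measure.*

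*If the law of $\xi$ is invariant under time reversal, these conditions hold if and only if the forward filter is finite dimensional.*

Since $f$ may depend on the past before time $0$, Bayes' formula shows that the same system (6.1) serves after any bounded reweighting of the initial condition.

*Proof.* Proposition 4.1 and Theorem 5.1 give $1\Rightarrow2\Rightarrow3$. Statement 4 covers both filters, so it implies statement 1. The last assertion is immediate. We prove $3\Rightarrow4$.

**Step 1. (Return to $\mathbb P$.)** Let $u,u_-,u_+$ be supported in $[0,t]$, $(-\infty,0)$ and $(t,\infty)$, respectively. The difference

$$q(u_-+u+u_+)-q(u)$$

depends on $u$ only through $\Theta_t(u)$. Suppose that real controls $u_1,\dots,u_k$ on $[0,t]$ have the same value of $\Theta_t$, and that

$$\sum_ia_ie^{q(u_i)}M_t(u_i)=0.$$

Put $\Xi=\sum_ia_ie^{\langle u_i,\xi\rangle}$. By (5.1),

$$\mathbb E^{\mathbb Q}[\Xi\,e^{\langle u_-+u_+,\xi\rangle}]=0\qquad\text{for all }u_\pm.$$

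Hence $\Xi$ has zero $\mathbb Q$-conditional expectation given the path outside $[0,t]$.

If $f$ is as in statement 4 and depends on a bounded interval, it follows that $\mathbb E^{\mathbb Q}[f\,\Xi\,e^{\mathcal E_T-\mathcal E_{[0,t]}}]=0$ for $T>t$. The variable $\Xi e^{-\mathcal E_{[0,t]}}$ is bounded, so (2.2) gives

$$\sum_ia_i\mathbb E[f\Lambda_t(u_i)]=0.$$

A monotone class argument extends this to all $f$ in statement 4. Consequently

$$\mathbb E[f\Lambda_t(u)]=e^{q(u)}\operatorname{tr}\big(\Psi_f(t,\Theta_t(u))M_t(u)\big) \tag{6.3}$$

for some matrix function $\Psi_f$.

**Step 2. (Regularity.)** Choose $\vartheta_0\in\mathcal R_t$ maximizing the dimension of

$$\operatorname{span}\{M_t(u):\Theta_t(u)=\vartheta\},$$

and choose controls $u_i$ giving a basis at $\vartheta_0$. Let $\iota$ be a linear right inverse of $u\mapsto\Theta_t(u)$. The matrices $M_t(u_i+\iota(\vartheta-\vartheta_0))$ form a basis of this span whenever $\vartheta$ lies outside the zero set of a nonzero analytic function. Cramer's rule gives an analytic choice of $\Psi_f$ there.

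**Step 3. (Brownian observations.)** Work under Wiener measure. Let $u^n$ be the derivative of the $n$th dyadic polygonal interpolation of $Y$. By the Wong–Zakai theorem [13, Ch. VI], $\Theta_t(u^n)$, $M_t(u^n)$ and $q(u^n)$ converge in probability to their Stratonovich counterparts. The variable $\Theta_t$ has a density on $\mathcal R_t$.

Moreover, $\langle u^n,\xi\rangle=\int(\xi^n)^\top dY$, where $\xi^n$ consists of the dyadic averages of $\xi$. For each fixed path $\xi$, the variables $\Lambda_t(u^n)$ converge in $L^1$ to $\Lambda_t(\dot Y)$ and have norm at most one. Dominated convergence lets us pass to the limit in (6.3). Dividing by the identity for $f=1$ proves (6.2). ∎

**Corollary 6.2.** *Under Assumption 2.1, suppose that $\xi$ is bounded or has piecewise constant paths. Then the conditions of Theorem 6.1 hold if and only if $\xi$ takes finitely many values and has finite rank. In that case the filter solves (3.2).*

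*Proof.* For a stationary process, finite rank is invariant under time reversal. Sufficiency thus follows from Theorem 3.3.

For necessity, take the data of Theorem 5.1. We show that $q=0$. If $\xi$ is bounded, both $Z(zu)$ and $\ell M(zu)c$ have exponential type, and (P1) gives $q=0$.

Suppose instead that the paths are piecewise constant. For real $u$, comparing (5.1) with its complex conjugate and using (P1) shows that $q(u)$ is real. Choose $t$ so small that $\xi$ is constant on $[0,t]$ with $\mathbb Q$-probability at least $3/4$. If $u$ is real, supported in $[0,t]$, and has integral zero, then

$$\tfrac12\le|Z(iyu)|\le1,\qquad y\in\mathbb R.$$

By (5.1) and (P1), $q(u)=0$. Polarizing with controls of disjoint supports shows that $C''=0$ on $(0,t)$. Since $C$ is analytic and tends to zero, $C=0$.

In both cases $m=0$, so $V$ is finite dimensional. A polynomial in $\xi_0$ that is null in $V$ pairs to zero with its own conjugate, and therefore vanishes almost surely. Hence $\xi_0$ has finite support. Theorem 3.3 concludes the proof. ∎

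**Corollary 6.3.** *Under Assumption 2.1, suppose that $\xi$ is a function of a stationary reversible Markov process. Then the filter is finite dimensional if and only if $\mathbb Q$ is the law of $\eta+J$, where:*

- *$\eta$ is a finite sum of independent stationary Ornstein–Uhlenbeck processes multiplied by constant vectors;*
- *$J$ is a stationary finite-valued process of finite rank, independent of $\eta$.*

*Proof.* See Appendix B. ∎

The case of constant $J$ is the Beneš construction, and the case $\eta=0$ gives filters of Wonham type.

## 7. Examples

**Example 7.1 (Memory and predictable jumps).** Let $\xi$ be stationary and alternate between two values at the epochs of a renewal process with survival function $\bar F$. At age $a$, the residual sojourn has survival function $\bar F(a+\cdot)/\bar F(a)$. Thus $\xi$ has finite rank exactly when the translates of $\bar F$ span a finite-dimensional space.

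By Theorem 3.3, the filter is finite dimensional if and only if $\bar F$ is an exponential polynomial. This excludes Pareto laws, Gamma laws of non-integer shape, and every sojourn law with an atom.

Without stationarity, predictable jumps are compatible with a finite-dimensional filter. Let $\xi$ take independent, uniformly distributed values in an $N$-point subset of $\mathbb R$ on each of $[0,1),\dots,[k-1,k)$, and then repeat with period $k$. At time $k$ we have $r_k=N^k$ and $d_k=k$. The upper bound in (3.1) is therefore attained.

**Example 7.2 (Reversible diffusions).** Let $X$ be a reversible elliptic diffusion on a connected manifold, and let $\xi=h(X)$ with $h$ smooth and nonconstant. Assume the conditions of Remark 2.2.

The paths are continuous, so $J$ is constant in Corollary 6.3. The filter is thus finite dimensional exactly when $h(X)$ is, under $\mathbb Q$, a constant plus a finite sum of Ornstein–Uhlenbeck processes as in that corollary. Its quadratic variation is then deterministic, so each $|\nabla h_j|$ is constant in the metric of the diffusion. This rules out every compact manifold without boundary. It also rules out every nonlinear polynomial sensor for a reversible Ornstein–Uhlenbeck signal.

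**Example 7.3 (Both factors are present).** Let $\eta$ have generator $\partial_x^2-x\partial_x$. Let $J$ be an independent irreducible reversible chain on a finite subset of $\mathbb R$, with rates $q_{ij}$. Denote their joint generator by $\mathcal L$, and put $h(x,i)=\varepsilon x+i$ with $0<\varepsilon<1/\sqrt2$.

The operator $\mathcal L+h^2/2$ is conjugate to a confining matrix Schrödinger operator, so it has a positive principal eigenfunction $\psi$. Let the signal be the stationary switching diffusion with diffusion coefficient $\sqrt2$ and with drift and switching rates

$$-x+2\partial_x\log\psi(x,i),\qquad q_{ij}\frac{\psi(x,j)}{\psi(x,i)}.$$

Its two components interact. Nevertheless, Remark 2.2 applies with $\varphi=\varphi^*$ proportional to $1/\psi$, and $\mathbb Q$ is the law of $\varepsilon\eta+J$. The filter is computed exactly by (6.1), with

$$A=-1,\qquad\alpha=\beta=\varepsilon,\qquad K_0=(q_{ij})^\top,\qquad K_1=\operatorname{diag}(i).$$

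## Appendix

### A. Proof of Lemma 3.2

Suppose that $d_t\ge k=d+1$. Put $f_0=1$, and let $\partial_{v_0}$ denote the identity. There are real directions $v_1,\dots,v_k$ and elements $f_1,\dots,f_k$ of the class in Definition 3.1 such that

$$D(u)=\det\big(\partial_{v_i}\sigma_t(u)(f_l)\big)_{0\le i,l\le k}$$

is not identically zero. Expanding the determinant with $k+1$ independent copies of $\xi$ gives

$$D(u)=\int e^{\langle u,y\rangle}\,\nu(dy).$$

Here $\nu$ is a nonzero finite signed measure on $L^2([0,t];\mathbb R^p)$, and $y$ stands for the sum of the copies.

Choose an orthonormal basis $(e_i)$ whose algebraic span $\mathcal U$ contains the $v_i$. Under Wiener measure, define stochastic integrals by

$$\langle\dot Y,y\rangle=\sum_i\langle e_i,y\rangle\int e_i^\top dY.$$

By the Cameron–Martin theorem, almost surely $\sigma_t(\dot Y+u)(1)$ is finite for all $u\in\mathcal U$ with rational coordinates. By convexity it is finite on all of $\mathcal U$. Hence the functions $u\mapsto\sigma_t(\dot Y+u)(f_l)$ are entire on $\mathcal U$.

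The function $u\mapsto D(\dot Y+u)$ is the Laplace transform of the nonzero finite measure $e^{\langle\dot Y,y\rangle}\nu(dy)$. It is therefore nonzero at some rational point. A second application of the Cameron–Martin theorem shows that $D(\dot Y)\ne0$ with positive probability.

Now $D(\dot Y)/\sigma_t(\dot Y)(1)^{k+1}$ is the Jacobian of $(\pi_t(f_1),\dots,\pi_t(f_k))$ along $v_1,\dots,v_k$. Condition on the orthogonal Gaussian coordinates and apply the inverse function theorem. The law of this vector has a nonzero absolutely continuous component.

On the other hand, Definition 3.1 confines the vector to a $C^1$ image of a manifold of dimension $k-1$. This is a Lebesgue null set, a contradiction. ∎

### B. Proof of Corollary 6.3

If $\mathbb Q$ is the law of $\eta+J$, Step 2 of the proof of Theorem 3.3 writes the Laplace functional of $J$ as $\ell M(u)c$. So (5.1) holds, and Theorem 6.1 applies.

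Conversely, suppose that the filter is finite dimensional. By reversibility so is the backward filter, and we may take the data of Theorem 5.1.

**Step 1. (Symmetry of the two factors.)** Let $f^*$ be the complex conjugate of the time reflection of $f$, and put $(f,g)=\mathbb E^{\mathbb Q}[f^*g]$. Under $\mathbb P$, the future and the reflected past are conditionally independent and identically distributed given the present state. Together with (2.1), this shows that the form is nonnegative. By the definition of $V$, it is an inner product on $V$.

The operators $L,H_j$ are symmetric and commute with complex conjugation. Taking adjoints and conjugating therefore preserve $\mathfrak g$, its radical $\mathfrak o$, and the last term $\mathfrak s$ of its derived series. The splittings in (5.2) are unique once the $\mathfrak o$-component is required to have zero mean in the vector $\mathsf 1$. Hence $L^0,H_j^0,K_0,K_j$ are all symmetric and real.

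It follows that

$$C(t)_{jk}=(H_j^0\mathsf 1,e^{tL^0}H_k^0\mathsf 1)$$

is a finite sum of decaying exponentials with real positive semidefinite matrix coefficients. It is thus the covariance of a process $\eta$ as in the statement. Also, $K_1,\dots,K_p$ are Hermitian, and they commute because the $H_j$ do.

**Step 2. (Positivity of the finite factor.)** Diagonalize $K_1,\dots,K_p$ simultaneously, and expand $M(u)$ in the off-diagonal part of $K_0$. On each bounded interval this gives

$$\ell M(u)c=\int e^{\langle u,y\rangle}\,\nu(dy),$$

where $\nu$ is a finite complex measure on step paths with values in the joint spectrum. By (5.1), $\mathbb Q$ is the convolution of $\nu$ with the law of $\eta$.

The sum of the jumps of $\eta+y$ recovers the increments of $y$. So the distribution of these increments under $\nu$ is a probability measure. Consequently $u\mapsto\ell M(iu)c$ is positive definite on real controls of integral zero.

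For a real control with $\int u=a$, append the constant value $-a/T$ on a later interval of length $T$. This is a linear map into controls of integral zero. Since $e^{tK_0}\to c\ell$, first-order perturbation of the simple eigenvalue gives

$$\exp\Big(TK_0-i\sum_ja_jK_j\Big)\longrightarrow\exp\Big(-i\sum_ja_j\,\ell K_jc\Big)\,c\ell.$$

Letting $T\to\infty$ shows that $u\mapsto\ell M(iu)c$ is positive definite on all real controls. Hence $\nu$ is a probability measure.

These measures are consistent and shift invariant, because $K_0c=0$ and $\ell K_0=0$. They define a stationary finite-valued process $J$ of rank at most $r$. ∎
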